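\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{The order of growth of the number of small-amplitude limit cycles of polynomial Li\'enard systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} {\small We count the limit cycles that bifurcate simultaneously from all the nondegenerate foci and centers of the equation $\ddot x+f(x)\dot x+g(x)=0$, where $\deg f\le n$ and $\deg g\le m$. For $n\ge m^2$ their maximal number has exact order $n\ln(m+1)$, which is the order of the lower bound of Han and Romanovski. More precisely, the number is at most $7\ell\,(n+m^2+m+1)$, where $\ell$ is the number of composition factors of the unperturbed potential. If the unperturbed $g$ has degree exactly $m$, the exact order is $n$ times the number of prime factors of $m+1$.}

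\section{Introduction and main results}

Let $f$ and $g$ be real polynomials of degrees at most $n$ and $m$. This paper is about the Li\'enard system
\begin{equation}\label{sys}
\dot x=y,\qquad \dot y=-g(x)-f(x)y .
\end{equation}
Following \cite{HR}, write $H(n,m)$ for the largest number of limit cycles that it can have when $f$ is multiplied by a sufficiently small parameter.

Most of what is known about $H(n,m)$ consists of lower bounds. Blows and Lloyd \cite{BL} found $[n/2]$ small cycles for $m=1$, and Han \cite{Han} found $[(2n+1)/3]$ for $m=2$. Further cycles around one focus were obtained in \cite{CL,HTY}. All these bounds are linear in $n$ and $m$. By repeatedly doubling a system, in the spirit of \cite{CLl}, Han and Romanovski \cite{HR} gained a logarithm:
\begin{equation}\label{hr}
H(n,m)\ge\Big(\frac{\ln(m+2)}{2\ln2}-\frac13\Big)n-\gamma_m,\qquad n\ge m\ge7,
\end{equation}
with $\gamma_m$ independent of $n$. The gain comes from using many singular points at once. It is natural to ask how much can be gained in this way.

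The published upper bounds known to us are far from \eqref{hr}. For a single focus, Christopher and Lynch \cite{CL} reduced the problem to an intersection multiplicity, and Borodzik and \.Zo{\l}\c{a}dek \cite{BZ} gave bounds quadratic in the degrees by counting double points of a rational curve. For general polynomial systems, a polynomial bound for the zeros of Abelian integrals \cite{AI} and the uniform finiteness of the number of limit cycles \cite{OAI} have recently been announced. Note that \eqref{sys} may have $[(m+1)/2]$ centers, each able to produce $[n/2]$ cycles. So adding up bounds for single points cannot give less than order $nm$. We show that the points cannot be used independently, and that the logarithm is all that can be gained from them.

Fix $f_0,g_0$ of degrees at most $n,m$. Call $(a,0)$ a \emph{Hopf point} if $g_0(a)=f_0(a)=0$ and $g_0'(a)>0$. These are the only nondegenerate singular points from which limit cycles can bifurcate. Let $S(f_0,g_0)$ be the supremum of the integers $k$ with the following property: for each $\delta>0$, some system \eqref{sys} whose coefficients are within $\delta$ of those of $f_0,g_0$ has at least $k$ limit cycles, each lying in the $\delta$-neighborhood of a Hopf point. Both $f$ and $g$ are perturbed, and the Hopf points may be foci or centers. Put
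$$
S(n,m)=\sup_{f_0,\,g_0}S(f_0,g_0),\qquad
S_0(n,m)=\sup_{f_0,\ \deg g_0=m}S(f_0,g_0).
$$
For a polynomial $G$, let $\ell(G)$ be the largest $\ell$ such that $G=P_1\circ\dots\circ P_\ell$ with complex polynomials $P_i$ of degree at least $2$. Let $\Omega(d)$ be the number of prime factors of $d$, counted with multiplicity. Then $\ell(G)\le\Omega(\deg G)\le\log_2\deg G$.

Our results are as follows.

$(1)$ If $g_0$ is not constant and $G_0=\int_0^x g_0\,dx$, then
$$S(f_0,g_0)\le 7\,\ell(G_0)\,(n+m^2+m+1).$$

$(2)$ For all $n,m\ge1$,
$$\frac{n+1}2\big([\log_2(m+1)]-1\big)-\frac34(m+1)\le S(n,m)\le7(n+m^2+m+1)\log_2(m+1).$$

$(3)$ There are absolute constants $c_1,c_2>0$ such that for $n\ge\max\{m^2,2\}$
$$c_1\,n\ln(m+1)\le S(n,m)\le c_2\,n\ln(m+1),$$
$$c_1\,n\,\Omega(m+1)\le S_0(n,m)\le c_2\,n\,\Omega(m+1).$$

Thus small cycles alone attain the leading term $n\ln m/(2\ln 2)$ of \eqref{hr}, and for $n\ge m^2$ they cannot exceed it by more than a constant factor. By (1), the logarithm can occur only when the potential is a long composition, as it is in \cite{HR}.

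These results do not give an upper bound for $H(n,m)$ itself. They say nothing about cycles of finite size or cycles born at degenerate points, and we do not determine the order when $n$ is much smaller than $m^2$.

Several ingredients are borrowed. The passage to the odd part of the primitive of $f$ is classical; see \cite{CL,Han}. The reduction of a cyclicity problem to analytic arcs is used in \cite{Gav}. Bounding one multiplicity by a Wronskian or by the Fuchs relation goes back to Marde\v si\'c \cite{Mar}; the work closest to ours in this respect is that of Batenkov and Binyamini \cite{BB} on polynomial moments. L\"uroth's theorem was applied to Li\'enard centers in \cite{Chr}. Our lower bound adapts the construction of \cite{HR} to small cycles. The new part is the simultaneous upper bound. We sort the Hopf points into at most $\ell(G_0)$ levels, and show that all the points of one level share the zeros of a single determinant.

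Statements (1), (2) and (3) are proved in Theorems 3.1 and 4.2.

\section{Preliminary results}

With $F=\int_0^xf\,dx$ and $G=\int_0^xg\,dx$, replacing $y$ by $y-F(x)$ turns \eqref{sys} into
\begin{equation}\label{lie}
\dot x=y-F(x),\qquad\dot y=-G'(x).
\end{equation}
Throughout the paper,
$$D=n+m^2+m+1 .$$

{\bf Definition 2.1.} An \emph{arc} is a pair $F(x,t)$, $G(x,t)$ of polynomials in $x$ of degrees at most $n+1$, $m+1$, vanishing at $x=0$, whose coefficients are analytic at $t=0$, and such that $\bar G=G(\cdot,0)$ has degree $d\ge2$.

Let $a\in\C$ be a \emph{simple critical point}, that is, $\bar G'(a)=0\ne\bar G''(a)$. By the Morse lemma there are analytic germs $X(u,t)$ and $c(t)$ with $X(0,0)=a$, $X_u(0,0)\neq0$ and
\begin{equation}\label{morse}
G(X(u,t),t)=c(t)+u^2/2 .
\end{equation}
For a polynomial $P(x,t)$, let $P^a(u,t)$ be the odd part in $u$ of $P(X(u,t),t)$. If $F^a\not\equiv0$, write
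$$F^a=t^{\nu(a)}\varphi(u,t),\qquad \varphi(u,0)=bu^{2k(a)+1}+\cdots,\quad b\ne0 .$$
We call $\nu(a)$ the \emph{level} and $k(a)$ the \emph{order} of $a$. If $F^a\equiv0$, then $a$ has no level and we put $k(a)=0$.

\medskip
{\bf Lemma 2.1.} {\it If $S(f_0,g_0)\ge k\ge1$, there is an arc with $\bar G=G_0$ and $\sum_ak(a)\ge k$.}

{\bf Proof.} Let $\zeta$ be the vector of coefficients of $f,g$, and $\zeta_0$ that of $f_0,g_0$. Near a Hopf point $(a,0)$ apply \eqref{morse} with parameter $\zeta$. After a translation of $y$ and a change of time, \eqref{lie} becomes
$$\dot u=y-E(u,\zeta)-F^a(u,\zeta),\qquad \dot y=-u,$$
where $E$ is even in $u$ and $E(0,\zeta)=0$. At $\zeta_0$ the linear part is a rotation. Polar coordinates give the return map $\rho\mapsto\rho+\delta_a(\rho,\zeta)$ on the axis $y=0$, analytic near $(0,\zeta_0)$ for both signs of $\rho$. We have $\delta_a(0,\zeta)=0$, and each small cycle gives one positive and one negative zero of $\delta_a$.

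There are integers $k_a$ with $\sum k_a\ge k$ such that, for $\zeta$ arbitrarily close to $\zeta_0$, each Hopf point is surrounded by $k_a$ arbitrarily small limit cycles. Keep only the points with $k_a\ge1$. The conditions
$$0<\rho_{a,1}<\dots<\rho_{a,k_a},\qquad\delta_a(\rho_{a,j},\zeta)=0,\qquad\delta_a(\rho_a^*,\zeta)\ne0$$
define a semianalytic set whose closure contains the point $\zeta=\zeta_0$, $\rho_{a,j}=\rho_a^*=0$. By the curve selection lemma \cite{Loj}, some analytic curve starts at this point for $t=0$ and lies in the set for small $t>0$. Its component $\zeta(t)$ is our arc.

Put $z=u^2/2$. The equation $dz/dy=E-y$ is analytic, so it has an analytic first integral $I(z,y,t)$ with $I(z,0,t)=z$. Along the orbits of the full system, $\dot I=-uI_zF^a$. Integrating over one turn gives
$$\delta_a\,(\rho+\delta_a/2)=-\oint uI_zF^a\,d\tau .$$
Since $\delta_a\not\equiv0$ along the arc, $F^a\not\equiv0$. The right side is $t^{\nu(a)}$ times an analytic function of $(\rho,t)$ whose value at $t=0$ is
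$$-b\,\rho^{2k(a)+2}\int_0^{2\pi}\cos^{2k(a)+2}\theta\,d\theta+O(\rho^{2k(a)+3}).$$
Also, $\rho+\delta_a/2$ is $\rho$ times a unit. So $t^{-\nu(a)}\delta_a$ is analytic, and at $t=0$ it has a zero of order $2k(a)+1$ at $\rho=0$. By the Weierstrass preparation theorem it has at most $2k(a)+1$ small zeros for small $t$. Hence $2k_a+1\le2k(a)+1$. $\square$

\medskip
From now on an arc is fixed, and the problem is algebraic. Let $\A$ be an algebraic closure of $\C(h)$, with Galois group $\Gamma$ and derivation $\partial=d/dh$. Let $\xi_1,\dots,\xi_d\in\A$ be the roots of $\bar G(x)=h$. They are integral over $\C[h]$, grow like $|h|^{1/d}$ at infinity, and are permuted transitively by $\Gamma$. Accordingly $\Gamma$ acts on $\C^d$ by permuting the standard basis $e_1,\dots,e_d$.

For each $c\in\C$ fix an embedding of $\A$ into the field of Puiseux series in $h-c$, and let $\ord_c$ be the order, with $\ord_c(h-c)=1$. If $a$ is a simple critical point and $c=\bar G(a)$, exactly two roots $\xi_i,\xi_j$ have constant term $a$ in this embedding. Put
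$$\gamma_a=e_i-e_j .$$
We regard $\gamma_a$ both as a vector and as a linear form. Distinct points $a$ with the same critical value give disjoint pairs $\{i,j\}$.

\medskip
{\bf Lemma 2.2.} {\it Let $P$ be the orthogonal projection of $\C^d$ onto a $\Gamma$-invariant subspace of dimension $r\ge1$.

$(1)$ At most $d/r$ simple critical points satisfy $P\gamma_a=0$, and at most $4d/r$ satisfy $\|P\gamma_a\|^2<r/d$.

$(2)$ Let $A$ be a set of simple critical points with a common critical value, all satisfying $\|P\gamma_a\|^2\ge r/d$. Then
$$|A|\le\frac{2d}{r}\dim\operatorname{span}\{P\gamma_a:a\in A\}.$$}

{\bf Proof.} The matrix $P$ commutes with a transitive group of permutations. Hence
$$P_{ii}=\sum_j|P_{ij}|^2=\frac rd,\qquad\|P(e_i-e_j)\|^2=\frac{2r}d-2\operatorname{Re}P_{ij}.$$
Call $j\ne i$ a neighbor of $i$ if $\|P(e_i-e_j)\|^2<r/d$. Then $|P_{ij}|>r/(2d)$, so the number $e$ of neighbors of $i$ is at most $4d/r$.

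The product $\prod_j(\xi_i-\xi_j)$ over the neighbors of $i$ is fixed by the stabilizer of $\xi_i$, so it lies in $\C(\xi_i)$. It is also integral over $\C[\xi_i]$. It therefore equals $R(\xi_i)$ for a nonzero polynomial $R$, which is independent of $i$ by transitivity. The growth at infinity shows that $\deg R\le e$. If $\|P\gamma_a\|^2<r/d$, then $R(a)=0$. This gives the second bound in (1). For the first, define neighbors by $P(e_i-e_j)=0$. Then $|P_{ij}|\ge r/d$, so $e\le d/r$.

For (2), let $P'$ be the orthogonal projection onto the span in question. Then $P'\gamma_a=P\gamma_a$ for $a\in A$. The vectors $\gamma_a/\sqrt2$ are orthonormal, so
$$|A|\,\frac rd\le\sum_{a\in A}\|P'\gamma_a\|^2\le2\operatorname{tr}P' .\qquad\square$$

\medskip
We next bring in the parameter $t$. Put $\OO=\C[[t]]$, $K=\C((t))$ and $M=\deg_xG$, so that $d\le M\le m+1$. Replace $t$ by a power of $t$, which multiplies all levels by the same number and preserves the orders. By the Newton--Puiseux theorem we may then assume that the roots $x_1,\dots,x_M$ of $G(x,t)=h$ lie in $\A((t))$. On this field $\Gamma$ and $\partial$ act coefficientwise. We write $v$ for the order in $t$, and a bar for reduction modulo $t$.

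Exactly $d$ roots have $v(x_i)\ge0$. We number them so that $\bar x_i=\xi_i$ for $i\le d$. Put $\alpha_i=-v(x_i)$, so that $\alpha_i=0$ for $i\le d$ and $\alpha_i>0$ for $i>d$. Then
\begin{equation}\label{lead}
\overline{t^{\alpha_i}x_i}\in\C\setminus\{0\}\quad\text{for } i>d .
\end{equation}
Indeed, $G(t^{-\alpha_i}Z,t)$ has negative order in $t$. So $h$ disappears when the equation $G(t^{-\alpha_i}Z,t)=h$ is normalized and reduced.

Define polynomials $Q_{M-1},\dots,Q_0$ by
$$Q_{M-1}=F,\qquad Q_{j-1}=\int_0^xQ_j\,G_x\,dx .$$
Their degrees in $x$ are at most $n+1+M(M-1)\le D$, and $\partial^j\big(Q_0(x_i)\big)=Q_j(x_i)$. Put
$$y_i=t^{D\alpha_i}Q_0(x_i),\qquad y=(y_1,\dots,y_M).$$
The group $\Gamma$ permutes the $y_i$. Elements $\lambda\in\OO^M$ will be regarded as linear forms.

\medskip
{\bf Lemma 2.3.} {\it There are a basis $\lambda_1,\dots,\lambda_M$ of $\OO^M$ and numbers $\mu_s\in\mathbb Z\cup\{\infty\}$ with the following properties. If $\mu_s=\infty$, then $\lambda_s(y)=0$. Otherwise $\lambda_s(y)=t^{\mu_s}\eta_s$ with $\eta_s\in\A[[t]]$, and the reductions $\bar\eta_s$ are linearly independent over $\C$.}

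{\bf Proof.} Let $Y$ be the $K$-span of the $y_i$. Since $K$ is complete and $Y$ has finite dimension, $Y_0=Y\cap\A[[t]]$ is an $\OO$-lattice in $Y$. The image of $\OO^M$ under $\lambda\mapsto\lambda(y)$ is another lattice, and the kernel is a direct summand. Apply the theorem on elementary divisors to the two lattices. It gives a basis $(\eta_s)$ of $Y_0$ such that $(t^{\mu_s}\eta_s)$ is a basis of the image. The $\bar\eta_s$ are independent because $Y_0/tY_0$ embeds in $\A$. $\square$

\medskip
For $\beta_s\in\OO$, this independence gives
\begin{equation}\label{val}
v\Big(\sum_s\beta_s\lambda_s(y)\Big)=\min_s\big(v(\beta_s)+\mu_s\big).
\end{equation}
For an integer $\mu$ put
$$V_\mu=\operatorname{span}_\C\{\bar\eta_s:\mu_s\le\mu\},\qquad
W_\mu=\{w\in\C^M:\bar\lambda_s(w)=0\text{ whenever }\mu_s>\mu\}.$$
By \eqref{val}, $W_\mu$ is the common kernel of all $\bar\lambda$ with $\lambda\in\OO^M$ and $v(\lambda(y))>\mu$. So it is $\Gamma$-invariant. Let $W'_\mu\subset\C^d$ be its projection to the first $d$ coordinates, which is also invariant, and let $r_\mu=\dim W'_\mu$.

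The forms $\bar\lambda_s$ with $\mu_s\le\mu$ are a basis of the dual space $W_\mu^*$. Hence
\begin{equation}\label{Lam}
\psi=\sum_{\mu_s\le\mu}b_s\bar\eta_s\ \longmapsto\ \Lambda_\psi=\sum_{\mu_s=\mu}b_s\bar\lambda_s
\end{equation}
is a linear map $V_\mu\to W_\mu^*$ with kernel $V_{\mu-1}$.

The next lemma is the main step. The factor $r_\mu/d$ in it will cancel the factor $d/r$ of Lemma 2.2.

\medskip
{\bf Lemma 2.4.} {\it For each integer $\mu$ there are numbers $\omega_\mu(c)\ge0$, $c\in\C$, such that
$$\sum_c\omega_\mu(c)\le\frac{r_\mu}{d}\,D$$
and the following holds. If $\psi_1,\dots,\psi_q\in V_\mu$ are linearly independent modulo $V_{\mu-1}$, and $\ord_c\partial^j\psi_i\ge\kappa_i$ for $0\le j<M$, then $\kappa_1+\dots+\kappa_q\le\omega_\mu(c)$.}

{\bf Proof.} \emph{Step 1: a limit matrix.} To an operator $L=\sum_{j<M}p_j(h)\partial^j$ with $p_j\in K[h]$, attach the row
$$(p_0,\dots,p_{M-1}\mid t^{-\mu}Ly_1,\dots,t^{-\mu}Ly_M).$$
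Start with the $M$ operators $t^N\partial^j$, where $N$ is so large that all entries have $v\ge0$.

Suppose the reduced rows are dependent over $\A$. Since $\Gamma$ only permutes the columns, there is a relation over $\C(h)$. We may take its coefficients to be coprime polynomials, and then it is a row of a matrix in $GL_M(\C[h])$. Apply this matrix to the operators. One row becomes divisible by $t$, and we divide it by $t$.

At each stage the determinant of the left block is a nonzero constant times $t^e$ with $e\ge0$, and each step lowers $e$ by one. So the process stops. We obtain $M$ operators whose rows have $v\ge0$ and whose reduced matrix $B=(B_1\mid B_2)$ has rank $M$.

\emph{Step 2: the row space.} Apply $\lambda_s$ to the right block of the row of one of these operators $L$. The result has $v\ge0$. It equals $t^{\mu_s-\mu}L\eta_s$, or $0$ if $\mu_s=\infty$. So each row $(\bar p\mid w)$ of $B$ satisfies
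\begin{equation}\label{rows}
\bar\lambda_s(w)=0\ \ (\mu_s>\mu),\qquad
\bar\lambda_s(w)=\bar L\bar\eta_s\ \ (\mu_s=\mu),\qquad
\bar L\bar\eta_s=0\ \ (\mu_s<\mu).
\end{equation}
By Lemma 2.3 and the Wronskian criterion, the vectors $(\partial^j\bar\eta_s)_{j<M}$ are independent over $\A$. Thus \eqref{rows} consists of $M$ independent linear equations on $\A^{2M}$, and its solution space is the row space of $B$. The same independence shows that every $w\in W_\mu\otimes\A$ occurs in a solution. Therefore the rows of $B_2$ span $W_\mu\otimes\A$. Moreover, for each row and each $\psi\in V_\mu$,
\begin{equation}\label{col}
\Lambda_\psi(w)=\bar L\psi .
\end{equation}

\emph{Step 3: the entries of $B$ are integral over $\C[h]$.} This is clear for $B_1$. A row of $B_2$ is the reduction of $(t^{D\alpha_i}U(x_i))_i$, where
$$U=t^{-\mu}\sum_jp_j(G)Q_j\in K[x].$$
Take $b\in\C$ and put $z_i=U(x_i)(x_i-b)^{-D}$. Then $v(z_i)\ge0$. The product $\prod_i(x_i-b)$ is a nonzero $K$-multiple of $h-G(b,t)$. So the coefficients of $\prod_i(Z-z_i)$ lie in $K[h,(h-G(b,t))^{-1}]$. Reducing this monic polynomial, we see that no branch of $\bar z_i$ has a pole at a finite point other than $\bar G(b)$.

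By \eqref{lead}, the entry of $B_2$ is $\bar z_i(\xi_i-b)^D$ if $i\le d$, and a constant times $\bar z_i$ if $i>d$. Since $b$ is arbitrary, it has no finite poles.

\emph{Step 4: growth of the minors.} Consider the maximal minor formed by a set $T$ of columns of the left block and a set $J$ of columns of the right block. Before reduction it equals, up to a constant factor,
$$t^e\det\big(t^{-\mu}\partial^jy_i\big)_{j\notin T,\ i\in J}=z_J\prod_{i\in J}(t^{\alpha_i}x_i)^D,$$
where
$$z_J=t^e\det\big(t^{-\mu}Q_j(x_i)x_i^{-D}\big)_{j\notin T,\ i\in J}.$$
Fix $T$ and let $J$ run over all subsets of size $M-|T|$. All the $z_J$ have $v\ge0$. Since $\deg Q_j\le D$, the coefficients of $\prod_J(Z-z_J^2)$ are symmetric polynomials in the $1/x_i$ over $K$. They lie in $K[1/h]$, because $G(0,t)=0$. Hence $\bar z_J$ is integral over $\C[1/h]$, that is, bounded at infinity. By \eqref{lead}, the reduced minor is
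\begin{equation}\label{growth}
O\big(|h|^{\,|J\cap\{1,\dots,d\}|\,D/d}\big),\qquad h\to\infty .
\end{equation}

\emph{Step 5: conclusion.} Choose a set $J$ of coordinates that form a basis of $W_\mu^*$. At most $r_\mu$ of them are among the first $d$. By Step 2, the columns $J$ are a basis of the column space of $B_2$. So they can be completed by columns of $B_1$ to a nonzero maximal minor $\Delta$.

Every column of $B_2$ is a combination of the columns $J$ with constant coefficients. Hence every conjugate of $\Delta$ under $\Gamma$ is a constant multiple of $\Delta$. By Step 3, some power of $\Delta$ is then a polynomial in $h$. Put $\omega_\mu(c)=\ord_c\Delta$. By \eqref{growth}, these numbers add up to at most $r_\mu D/d$.

Finally, the forms $\Lambda_{\psi_1},\dots,\Lambda_{\psi_q}$ are independent on $W_\mu$. Complete them to a basis of $W_\mu^*$ and use this basis in place of $J$. This multiplies $\Delta$ by a nonzero constant. By \eqref{col}, all entries of the column of $\Lambda_{\psi_i}$ have $\ord_c\ge\kappa_i$. By Step 3, all other entries have $\ord_c\ge0$. So $\ord_c\Delta\ge\kappa_1+\dots+\kappa_q$. $\square$

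\medskip
We can now bound the contribution of one level.

\medskip
{\bf Theorem 2.1.} {\it For every arc and every integer $\nu$,
$$\sum_{\nu(a)=\nu}k(a)\le7D .$$}

{\bf Proof.} Let $A$ be the set of simple critical points of level $\nu$. Take $a\in A$ and put $c=\bar G(a)$. By \eqref{morse},
$$Q_{j-1}^a(u,t)=\int_0^us\,Q_j^a(s,t)\,ds .$$
Hence $t^{-\nu}Q_j^a$ is analytic, and at $t=0$ it has order $2(k(a)+M-1-j)+1$ in $u$.

By the uniqueness in Hensel's lemma, the two roots $x_i$ selected by $\gamma_a$ are the expansions in $t$ of $X(\pm\sqrt{2(h-c(t))},t)$. Extending $\gamma_a$ by zero to $\C^M$, we obtain
\begin{equation}\label{psi}
\gamma_a(y)=t^\nu(\psi_a+O(t)),\quad\psi_a\ne0,\qquad
\ord_c\partial^j\psi_a\ge k(a)+\tfrac12\quad(0\le j<M).
\end{equation}
In particular, $\gamma_a$ vanishes on $W_\mu$, and so on $W'_\mu$, for every $\mu<\nu$.

Write $\gamma_a=\sum\beta_s\lambda_s$ with $\beta_s\in\OO$. By \eqref{val}, $\psi_a\in V_\nu$ and $\bar\beta_s=0$ when $\mu_s<\nu$. When $\mu_s=\nu$, the coefficient of $\bar\eta_s$ in $\psi_a$ is $\bar\beta_s$. Thus $\gamma_a=\Lambda_{\psi_a}$ on $W_\nu$.

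Let $P$ be the orthogonal projection onto $W'_\nu$, and let $r=r_\nu$. By \eqref{Lam}, a family of the $\psi_a$ is independent modulo $V_{\nu-1}$ if and only if the corresponding vectors $P\gamma_a$ are independent. We split $A$ into three parts.

(i) \emph{Points with $P\gamma_a=0$.} Here $\psi_a\in V_\mu\setminus V_{\mu-1}$ for some $\mu<\nu$, which may depend on $a$. Lemma 2.4 and \eqref{psi} give $k(a)+\frac12\le r_\mu D/d$, so $r_\mu\ge1$. All the forms $\gamma_{a'}$ with $a'\in A$ vanish on $W'_\mu$, so $|A|\le d/r_\mu$ by Lemma 2.2(1). Hence $k(a)\le D/|A|$. These points contribute at most $D$ in total.

(ii) \emph{Points with $0<\|P\gamma_a\|^2<r/d$.} There are at most $4d/r$ of them by Lemma 2.2(1). Each has $k(a)\le rD/d$ by Lemma 2.4. They contribute at most $4D$.

(iii) \emph{The remaining points.} If there are any, then $r\ge1$ and they satisfy $\|P\gamma_a\|^2\ge r/d$. Fix $c$, and for $j\ge1$ let $A_j$ be the set of those with $\bar G(a)=c$ and $k(a)\ge j$. Going through $A_1$ in decreasing order of $k(a)$, choose a subset $A'$ such that $A'\cap A_j$ gives a basis of $\operatorname{span}\{P\gamma_a:a\in A_j\}$ for every $j$. By Lemmas 2.2(2) and 2.4,
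$$\sum_{a\in A_1}k(a)=\sum_j|A_j|\le\frac{2d}r\sum_j|A'\cap A_j|
=\frac{2d}r\sum_{a\in A'}k(a)\le\frac{2d}r\,\omega_\nu(c).$$
Summing over $c$ gives at most $2D$.

The three parts together give at most $7D$. $\square$

\section{Estimate of $S(f_0,g_0)$}

It remains to count the levels.

\medskip
{\bf Lemma 3.1.} {\it An arc has at most $\ell(\bar G)$ distinct levels.}

{\bf Proof.} Let $\nu_1<\dots<\nu_L$ be the levels. For $i,j\le d$ write $i\sim_sj$ if
$$v\big(F(x_i)-F(x_j)\big)\ge\nu_s ,$$
and let $\sim_{L+1}$ be equality. These are $\Gamma$-invariant equivalence relations, each finer than the one before. If $\gamma_a=e_i-e_j$ and $\nu(a)=\nu_s$, then $v(F(x_i)-F(x_j))=\nu_s$. So $\sim_{s+1}$ is strictly finer than $\sim_s$.

Since $\Gamma$ is transitive, the stabilizers of the classes of $1$ form a strictly decreasing chain of $L+1$ subgroups, ending with the stabilizer of $\xi_1$. Their fixed fields form a chain
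$$\C(\bar G(\xi_1))\subset k_1\subsetneq k_2\subsetneq\dots\subsetneq k_{L+1}=\C(\xi_1).$$
By L\"uroth's theorem, a field between $\C$ and $\C(x)$ that contains a nonconstant polynomial is generated by a polynomial. The generator of each field in the chain is then a polynomial in the generator of the next. So $\bar G$ is a composition of at least $L$ polynomials of degree at least $2$. $\square$

\medskip
{\bf Theorem 3.1.} {\it If $g_0$ is not constant, then
$$S(f_0,g_0)\le7\,\ell(G_0)\,(n+m^2+m+1).$$
Consequently $S_0(n,m)\le7D\,\Omega(m+1)$ and $S(n,m)\le7D\log_2(m+1)$.}

{\bf Proof.} Suppose $S(f_0,g_0)\ge k\ge1$, and take the arc given by Lemma 2.1. It has at most $\ell(G_0)$ levels by Lemma 3.1. Each contributes at most $7D$ to $\sum k(a)$ by Theorem 2.1. Hence $k\le7\ell(G_0)D$.

The other two bounds follow from $\ell(G_0)\le\Omega(\deg G_0)\le\log_2(m+1)$, since a system with constant $g_0$ has no Hopf points. $\square$

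\medskip
In particular, if $G_0$ is indecomposable, all the Hopf points together produce at most $7D$ cycles, however many of them there are.

\section{Estimate of $S_0(n,m)$ and $S(n,m)$}

For the lower bounds we use the Chebyshev polynomials $T_q(\cos\theta)=\cos q\theta$, which satisfy $T_{pq}=T_p\circ T_q$.

\medskip
{\bf Theorem 4.1.} {\it Put $L'=\Omega(m+1)$ if $m$ is even and $L'=\Omega(m+1)-1$ if $m$ is odd. Then $S_0(n,m)\ge[n/2]$ and
$$S_0(n,m)\ge S(0,-T_{m+1}')\ge\frac{n+1}2\,L'-\frac34(m+1).$$}

{\bf Proof.} Consider \eqref{lie} with $\varepsilon F$ in place of $F$. Near a nondegenerate minimum $a$ of $G$, with Morse coordinate $x=X(u)$, the first Melnikov function on the oval $u^2+y^2=\rho^2$ is, up to sign,
$$I_a[F](\rho)=\int_0^{2\pi}F\big(X(\rho\cos\theta)\big)\,\rho\cos\theta\,d\theta .$$
Each sign change of this function gives a limit cycle for small $\varepsilon\ne0$. It vanishes identically if $F\circ X$ is even.

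For $F=(x-a)^{2i+1}$ it has a zero of order exactly $2i+2$ at $\rho=0$. So a suitable combination of these powers with $0\le i\le k$ gives $k$ sign changes in any prescribed interval $(0,\delta)$. Taking $k=[n/2]$ proves the first bound.

Now let $G=-T_{m+1}$. Write $m+1=p_1\cdots p_L$ with primes $p_1\le\dots\le p_L$, and put
$$d_j=p_1\cdots p_j,\qquad q_j=(m+1)/d_j ,$$
so that $G=-T_{d_j}\circ T_{q_j}$. If $m$ is even, we use the indices $1\le j\le L$ and put $w_j=\cos(2\pi/p_j)$. If $m$ is odd, then $p_1=2$; we use the indices $2\le j\le L$ and put $w_j=\cos(\pi/p_j)$. In both cases $L'$ indices are used, $\sum q_j\le(m+1)/2$, and
$$-1<w_j<1,\qquad T_{d_j}(w_j)=1,\qquad T_{p_j}'(w_j)=0 .$$
Thus $w_j$ is a nondegenerate minimum of $-T_{d_j}$. The equation $T_{q_j}(x)=w_j$ has $q_j$ simple real roots, and they are nondegenerate minima of $G$. Call them the points of type $j$.

Let $a$ be of type $j$. Then $T_{q_{j-1}}=T_{p_j}\circ T_{q_j}$ has a critical point at $a$. Since $G=-T_{d_{j-1}}\circ T_{q_{j-1}}$ and $G''(a)\ne0$, the polynomial $T_{d_{j-1}}$ is locally invertible at $T_{q_{j-1}}(a)$. So near $a$ the polynomial $T_{q_{j-1}}$ is an analytic function of $G$, and so is $T_{q_i}$ for every $i<j$. Therefore
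\begin{equation}\label{blind}
I_a[R\circ T_{q_i}]\equiv0\qquad\text{for every polynomial $R$ and every } i<j .
\end{equation}
Also $T_{q_i}'(a)=0$ for $i<j$, while $T'_{q_j}(a)\neq0$. So points of different types are distinct.

Omit the indices with $q_j>n+1$; this does not affect the final inequality. For the others put $k_j=[(n+1-q_j)/(2q_j)]$. By the first part of the proof, applied to the potential $-T_{d_j}$, there is a polynomial $R_j$ of degree at most $2k_j+1$ such that $I_{w_j}[R_j]$ changes sign $k_j$ times in $(0,\delta)$. At a point $a$ of type $j$, the map $T_{q_j}$ identifies the Morse coordinates of the two potentials up to sign. Hence $I_a[R_j\circ T_{q_j}]=\pm I_{w_j}[R_j]$.

Take
$$F=\sum_j\sigma^j\,R_j\circ T_{q_j},\qquad\deg F\le n+1 .$$
By \eqref{blind}, at each point of type $j$ the function $\sigma^{-j}I_a[F]$ tends to $\pm I_{w_j}[R_j]$ as $\sigma\to0$. Choose $\sigma$ small and then $\varepsilon$ small. The number of small limit cycles is at least
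$$\sum_jq_jk_j\ge\sum_j\frac{n+1-3q_j}2\ge\frac{n+1}2\,L'-\frac34(m+1).\qquad\square$$

\medskip
{\bf Theorem 4.2.} {\it Statements $(2)$ and $(3)$ of Section 1 hold.}

{\bf Proof.} The upper bounds follow from Theorem 3.1, since $D\le4n$ when $n\ge m^2$.

Let $L=[\log_2(m+1)]$. Systems with $\deg g\le2^L-1$ are among those with $\deg g\le m$, so $S(n,m)\ge S_0(n,2^L-1)$. Theorem 4.1 now gives the lower bound in (2).

For (3) with $m\le2$, the bound $[n/2]$ suffices. If $m\ge3$ and $n\ge m^2$, then $\frac34(m+1)\le n/3$ and $L'\ge\max\{1,\Omega(m+1)/2\}$. So Theorem 4.1 gives
$$S_0(n,m)\ge \frac{n\,\Omega(m+1)}{12}.$$
Applying this with $2^L-1$ in place of $m$, we get
$$S(n,m)\ge\frac{nL}{12}\ge\frac{n\log_2(m+1)}{24}.\qquad\square$$

\begin{thebibliography}{99}

\bibitem{BB} D. Batenkov, G. Binyamini, Uniform upper bounds for the cyclicity of the zero solution of the Abel differential equation, J. Differential Equations 259 (2015); arXiv:1504.02208.

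\bibitem{BL} T. R. Blows, N. G. Lloyd, The number of small-amplitude limit cycles of Li\'enard equations, Math. Proc. Cambridge Philos. Soc. 95 (1984), 359--366.

\bibitem{BZ} M. Borodzik, H. \.Zo{\l}\c{a}dek, Small amplitude limit cycles for the polynomial Li\'enard system, J. Differential Equations 245 (2008), 2522--2533.

\bibitem{Chr} C. Christopher, An algebraic approach to the classification of centers in polynomial Li\'enard systems, J. Math. Anal. Appl. 229 (1999), 319--329.

\bibitem{CLl} C. Christopher, N. G. Lloyd, Polynomial systems: a lower bound for the Hilbert numbers, Proc. Roy. Soc. London Ser. A 450 (1995), 219--224.

\bibitem{CL} C. Christopher, S. Lynch, Small-amplitude limit cycle bifurcations for Li\'enard systems with quadratic or cubic damping or restoring forces, Nonlinearity 12 (1999), 1099--1112.

\bibitem{Gav} L. Gavrilov, Cyclicity of period annuli and principalization of Bautin ideals, Ergodic Theory Dynam. Systems 28 (2008), 1497--1507.

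\bibitem{Han} M. Han, Liapunov constants and Hopf cyclicity of Li\'enard systems, Ann. Differential Equations 15 (1999), 113--126.

\bibitem{HR} M. Han, V. G. Romanovski, On the number of limit cycles of polynomial Li\'enard systems, Nonlinear Anal. Real World Appl. 14 (2013); arXiv:1109.6470.

\bibitem{HTY} M. Han, Y. Tian, P. Yu, Small-amplitude limit cycles of polynomial Li\'enard systems, Sci. China Math. 56 (2013), 1543--1556.

\bibitem{Loj} S. {\L}ojasiewicz, Ensembles semi-analytiques, IHES, 1965.

\bibitem{Mar} P. Marde\v si\'c, An explicit bound for the multiplicity of zeros of generic Abelian integrals, Nonlinearity 4 (1991), 845--852.

\bibitem{OAI} OpenAI, Uniform bounds for planar polynomial limit cycles, preprint, 2026, github.com/openai/math.

\bibitem{AI} A polynomial bound for the zeros of Abelian integrals, preprint, arXiv:2612.22725, 2026.

\end{thebibliography}
\end{document}
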